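\documentclass{article}
\usepackage[margin=.9in]{geometry}
\usepackage[title]{appendix}
\usepackage{natbib}
\setcitestyle{authoryear,open={(},close={)}}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\tU}{\widetilde U}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Sharp identification of effects of sustained interventions under parallel trends, without positivity or a common baseline treatment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Observational studies of sustained interventions can seldom rule out unmeasured confounding. The parallel trends g-formula identifies intervention-specific means despite such confounding, but it requires positivity and requires every unit to start on the regime of interest. We remove both requirements. For any static or dynamic regime and any outcome support, a set-valued g-formula gives the sharp identified set for the trajectory of means and all testable implications of parallel trends. We solve the formula in closed form for bounded, binary and event outcomes. For bounded and binary outcomes we also solve the problem in which parallel trends is assumed for all dynamic regimes at once. This joint assumption is compatible with the data whenever each of its single-regime parts is, yet it can strictly narrow the bounds. Finally, with known propensities and a common baseline treatment, we find the minimax estimation error under arbitrary overlap, up to constants that do not depend on the length of follow-up.
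\end{abstract}

\section{Introduction}

Clinical and policy questions often concern the mean outcome that a population would have experienced had it been kept on a given treatment regime. The g-formula of \citet{Robins1986} identifies this mean when all confounders are measured. \citet{Renson2023} showed that a parallel trends assumption can replace that condition, even when time-varying covariates respond to earlier treatment. Their result has two further hypotheses. All units must follow the regime at baseline (a staggered discontinuation design), and some units must continue to follow it after every covariate history (positivity).

Later work has extended this result in several directions. \citet{Shahn2022} identify structural nested mean models and optimal regimes, \citet{Illenberger2024} construct efficient estimators, and \citet{Dukes2026} treat marginal structural nested models. Nonparametric identification in these papers still relies on positivity and on observing everyone's baseline outcome under the regime. It is also well known that parallel trends can imply impossible means for binary or absorbing outcomes \citep{Athey2006,Deaner2024}. To our knowledge, the full set of restrictions that this places on longitudinal data has not been determined, either for one regime or for many. The case of many regimes was raised as a topic for research by \citet{Renson2023}.

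A separate literature replaces positivity by bounds. Building on \citet{Robins1989} and \citet{Manski1990}, \citet{Khan2024} and \citet{Susmann2025} bound effects of point treatments under exchangeability. In longitudinal settings, \citet{Alvarez2026} obtain sharp bounds for dynamic regimes by backward recursion, and \citet{Tamano2026} gives sharp bounds under deterministic rescue treatment. Under exchangeability, a bounded outcome can simply be set to its extreme value wherever positivity fails. This is not sharp under parallel trends. Any trend imputed in such a stratum is inherited by the units that left the regime earlier, and their counterfactual means must also stay in range.

This paper determines exactly what parallel trends implies about intervention-specific means when neither hypothesis is imposed. Section 2 sets out the data structure. Section 3 gives the sharp identified set (Theorem \ref{thm:general}), its closed form for bounded outcomes (Theorem \ref{thm:box}), and the corresponding solution when parallel trends holds for every regime (Theorem \ref{thm:all}). Section 4 relates the bounds to existing estimators and derives the minimax error under arbitrary overlap. Section 5 works through a numerical example. Section 6 covers departures from parallel trends and event outcomes, and Section 7 discusses limitations.

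\section{Preliminaries}
\subsection{Data}

We observe independent copies of $O=(W_k,A_k,Y_k:k=0,\dots,\tau)\sim P$. Within period $k$ the covariates $W_k$ come first, then the treatment $A_k$, then the real outcome $Y_k$. Covariates take values in standard Borel spaces and treatments in finite sets. Overbars denote histories, and $H_k=(\overline W_k,\overline A_{k-1})$.

A regime $g$ is a sequence of Borel rules $g_k(\overline w_k)$; static regimes are constant rules. Write $X_t=Y_t(g)$ for the potential outcome and $X=(X_0,\dots,X_\tau)$. The target is $\mu=\E(X)$, with coordinates $\mu_t$.

Let $R_k$ indicate that $A_j=g_j(\overline W_j)$ for all $j\le k$, with $R_{-1}=1$. A unit with $R_{k-1}=1$ is a \emph{stayer} at $k$ if $R_k=1$ and a \emph{leaver} at $k$ otherwise. Let $\nu_k$ be the law of $H_k$ restricted to $\{R_{k-1}=1\}$. Statements about functions of $H_k$ hold $\nu_k$-almost everywhere (a.e.) unless noted. On $\{R_{k-1}=1\}$ define
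\[
\pi_k=\Pr(R_k=1\mid H_k),\qquad \E_k(\cdot)=\E(\cdot\mid H_k,R_k=1),\qquad \E_k'(\cdot)=\E(\cdot\mid H_k,R_k=0),
\]
using fixed Borel versions of all conditional laws. We say there is a \emph{common baseline} if $\pi_0=1$ almost surely. This is the staggered discontinuation design.

Let $Q$ be the law of histories obtained by drawing $W_0$ from $P$ and then drawing each $H_{k+1}$ from its law given $H_k$ and $R_k=1$. After a history with $\pi_k=0$, the process is continued arbitrarily. The parallel trends g-formula is
\[
\psi_t=\E(Y_0)+\E_Q\Big\{\sum_{k=1}^t\E_k(Y_k-Y_{k-1})\Big\}.
\]

\subsection{Motivating example}

\citet{Renson2023} ask how mortality would have evolved under a federal stay-at-home order in spring 2020. Seven states had no order at baseline, so their analysis concerns the other 43 rather than the whole country. Nearly all of the 43 lifted their orders by late June, and late in follow-up there may be epidemic histories after which no state would have kept one. Inference about the national policy therefore calls for dropping the common baseline, and possibly positivity as well. On the other hand, the outcome is an indicator of death, and the formula $\psi_t$ makes no use of this restriction.

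\section{Identification}

Fix a regime $g$ and a known Borel set $\cS\subseteq\R^{\tau+1}$.

\begin{assumption}\label{a:sutva}
(SUTVA): $X_t=Y_t$ whenever $R_t=1$.
\end{assumption}
Thus the potential outcomes of a unit are observed until it leaves the regime.

\begin{assumption}\label{a:pt}
(Parallel trends): For $1\le t\le\tau$ and $0\le k\le t$,
\[
\E_k'(X_t-X_{t-1})=\E_k(X_t-X_{t-1})\quad\text{wherever }0<\pi_k<1.
\]
\end{assumption}
In words, stayers and leavers with the same history have the same expected future trends under $g$. This is the assumption of \citet{Renson2023}, imposed only where both groups exist.

\begin{assumption}\label{a:supp}
(Support): $X$ is integrable and $X\in\cS$ almost surely.
\end{assumption}
The choice $\cS=\R^{\tau+1}$ is allowed, so this assumption only records what is known about the outcome.

A \emph{model} is a joint law of $(O,X)$ with $O\sim P$ that satisfies Assumptions \ref{a:sutva}--\ref{a:supp}. The \emph{identified set} $\cM$ is the set of values of $\mu$ over all models. We call $P$ \emph{compatible} if a model exists.

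For $k\ge1$ define the observed gap between leavers and stayers, and the shift that it induces, by
\[
\beta_k=\E_k'(Y_{k-1})-\E_k(Y_{k-1}),\qquad d_k=(1-\pi_k)\beta_k .
\]
The baseline gap $\beta_0=\E_0'(X_0)-\E_0(X_0)$ is not observed. All gaps are set to zero where $\pi_k\in\{0,1\}$. Summing increments shows that, under Assumption \ref{a:sutva}, Assumption \ref{a:pt} is equivalent to
\begin{equation}\label{eq:gap}
\E_k'(X_t)=\E_k(X_t)+\beta_k\qquad\text{for all }t\ge k,\text{ wherever }0<\pi_k<1 .
\end{equation}
Parallel trends therefore equates the confounding function of \citet{RRS2000} with the gap in the lagged outcome.

\subsection{General outcomes}

We carry backwards in time the set of conditional means that remain possible. To keep track of integrability, let $X^+=(X,\|X\|_1)$. Define the following subsets of $\R^{\tau+2}$.
\begin{itemize}
\item $D_k(h)$ is the set of means of $X^+$ over all laws of $(O,X)$ such that $O$ has its observed law given $H_k=h$ and $R_k=0$, $X$ is integrable and lies in $\cS$, and $X_s=Y_s$ for $s<k$.
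\item $G_\tau(h)$ is defined likewise, given $H_\tau=h$ and $R_\tau=1$, with $X_s=Y_s$ for all $s$.
\item $N_k=\{z:z_t=z_{t-1}\text{ for }\max(k,1)\le t\le\tau\}$.
\end{itemize}
The expectation of a random set is the set of expectations of the integrable random vectors that lie in it almost surely \citep{Aumann1965}. Its use for identified sets follows \citet{BMM2011}. For $k=\tau,\dots,0$, put $G_k=\E_k(K_{k+1})$ if $k<\tau$, and
\begin{equation}\label{eq:K}
K_k=\begin{cases}
D_k&\text{if }\pi_k=0,\\
\{\pi_kx+(1-\pi_k)y:\ x\in G_k,\ y\in D_k,\ y-x\in N_k\}&\text{if }0<\pi_k<1,\\
G_k&\text{if }\pi_k=1.
\end{cases}
\end{equation}

\begin{theorem}\label{thm:general}
(Set-valued parallel trends g-formula) For every $P$, $g$ and $\cS$, the identified set $\cM$ is the projection of $\E(K_0)$ onto its first $\tau+1$ coordinates. In particular, $P$ is compatible if and only if $\E(K_0)$ is nonempty.
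\end{theorem}

\begin{corollary}\label{cor:free}
(Unrestricted outcomes) Let $\cS=\R^{\tau+1}$ and let $P$ be compatible. If there is a common baseline and $\pi_k>0$ for $1\le k\le t$, then $\mu_t=\psi_t$, with $\psi_t$ read as an iterated expectation. Otherwise the identified set for $\mu_t$ is $\R$.
\end{corollary}

Both results are proved in Appendix \ref{app:general}. The first half of Corollary \ref{cor:free} is the result of \citet[Lemmas 1 and 2]{Renson2023}. It follows because, by (\ref{eq:gap}), the quantities $V_k=\E(X_t-Y_{k-1}\mid H_k)$ satisfy
\begin{equation}\label{eq:bellman}
V_k=\E_k(Y_k-Y_{k-1}+V_{k+1})\quad\text{wherever }\pi_k>0,\qquad V_{t+1}=0 .
\end{equation}
The second half shows that, once either hypothesis fails, information about $\mu_t$ requires some restriction on the support.

\subsection{Bounded and binary outcomes}

Let $\cS$ be $[0,1]^{\tau+1}$ or $\{0,1\}^{\tau+1}$, and suppose that the observed path $\overline Y_\tau$ lies in $\cS$. Start from $L_{t+1,t}=U_{t+1,t}=Y_t$. For $k=t,\dots,1$, where $\pi_k>0$, let
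\begin{equation}\label{eq:LU}
L_{k,t}=d_k+\max\{\E_k(L_{k+1,t}),\,-\beta_k\},\qquad
U_{k,t}=d_k+\min\{\E_k(U_{k+1,t}),\,1-\beta_k\}.
\end{equation}
At baseline, where $\pi_0>0$, write $l_t=\E_0(L_{1,t})$ and $u_t=\E_0(U_{1,t})$, and let
\begin{equation}\label{eq:base}
L_{0,t}=l_t-(1-\pi_0)\min\big(l_t,\min_su_s\big),\qquad
U_{0,t}=u_t+(1-\pi_0)\big\{1-\max\big(u_t,\max_sl_s\big)\big\},
\end{equation}
where $s$ ranges over $0,\dots,\tau$. Wherever $\pi_k=0$, including $k=0$, put $L_{k,t}=0$ and $U_{k,t}=1$.

\begin{theorem}\label{thm:box}
(Sharp bounds for one regime)
\begin{enumerate}
\item[(a)] $P$ is compatible if and only if $L_{k,t}\le U_{k,t}$ a.e.\ for all $1\le k\le t\le\tau$.
\item[(b)] In that case the identified set for $\mu_t$ is $[\E(L_{0,t}),\E(U_{0,t})]$. With a common baseline, $\cM$ is the product of these intervals.
\end{enumerate}
\end{theorem}

Appendix \ref{app:box} contains the proof. Informally, if the stayers have mean $x$, then the leavers have mean $x+\beta_k$ and the two groups together have mean $x+d_k$. The leavers' mean must lie in $[0,1]$, and this truncates the values of $x$ passed back from later periods. At baseline the gap is unknown, but it is the same for all $t$. Outcomes at every time, including times after $t$, therefore help to bound it in (\ref{eq:base}). With a common baseline the interval is never longer than the $Q$-probability of meeting a history with $\pi_k=0$ by time $t$. Section \ref{sec:example} shows that it can be much shorter.

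\subsection{Parallel trends for all regimes}

Investigators who compare or optimize regimes may assume parallel trends for all of them \citep{Shahn2022}. Keep $\cS$ as in Theorem \ref{thm:box}. A \emph{joint model} is a law for $O\sim P$ together with all potential covariates $W_k(\overline a_{k-1})$ and outcomes $Y_k(\overline a_k)$. These must equal the observed variables at the observed treatments, and Assumptions \ref{a:pt} and \ref{a:supp} must hold for every regime. No logical relation between covariates and outcomes is imposed.

For a treatment value $a$, define $\pi_k^a,\E_k^a,\beta_k^a,d_k^a$ as before with $\{A_k=a\}$ in place of $\{R_k=1\}$. They are now defined at $P$-almost every history. Call $a$ \emph{supported} where $\pi_k^a>0$. The best and worst values attainable with supported treatments are
\[
\alpha_{k,t}=\max_{a:\pi_k^a>0}\{d_k^a+\E_k^a(\alpha_{k+1,t})\},\qquad
\gamma_{k,t}=\min_{a:\pi_k^a>0}\{d_k^a+\E_k^a(\gamma_{k+1,t})\},\qquad 1\le k\le t,
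\]
with $\alpha_{t+1,t}=\gamma_{t+1,t}=Y_t$.

For the regime $g$ of interest, start from $\tU_{t+1,t}=Y_t$ and $r_{t+1,t}=0$. For $k=t,\dots,1$, where $\pi_k>0$, let
\begin{equation}\label{eq:joint}
\begin{split}
\tU_{k,t}&=d_k+\min\{\E_k(\tU_{k+1,t}),\ 1-\beta_k-\E_k(r_{k+1,t})\},\\
r_{k,t}&=\max\{\E_k(r_{k+1,t}),\ \alpha_{k,t}-\tU_{k,t}\}.
\end{split}
\end{equation}
At baseline, where $\pi_0>0$, let
\[
\tU_{0,t}=\E_0(\tU_{1,t})+(1-\pi_0)b_t,\qquad
b_t=1-\max\big\{\E_0(\tU_{1,t}+r_{1,t}),\ \max_s\E_0(\alpha_{1,s})\big\}.
\]
Wherever $\pi_k=0$, put $\tU_{k,t}=1$ and $r_{k,t}=0$. Define $\mu_t^+(g)=\E(\tU_{0,t})$, and define $1-\mu_t^-(g)$ by the same calculation applied to the outcomes $1-Y_k$.

\begin{theorem}\label{thm:all}
(Sharp bounds under parallel trends for all regimes)
\begin{enumerate}
\item[(a)] The following are equivalent: (i) a joint model exists; (ii) $P$ is compatible for each regime separately; (iii) for $1\le k\le t\le\tau$, almost surely and for every supported $a$,
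\begin{equation}\label{eq:test}
\E_k^a(\gamma_{k+1,t})+\beta_k^a\ge0\qquad\text{and}\qquad\E_k^a(\alpha_{k+1,t})+\beta_k^a\le1 .
\end{equation}
\item[(b)] In that case, for every regime $g$, the set of values of $\E\{Y_t(g)\}$ over joint models is $[\mu_t^-(g),\mu_t^+(g)]$.
\item[(c)] Suppose in addition that there is a common baseline for both $g$ and $g'$, and that they do not prescribe the same unsupported treatment at any history consistent with both. Then the set of values of $\E\{Y_t(g)-Y_t(g')\}$ is $[\mu_t^-(g)-\mu_t^+(g'),\ \mu_t^+(g)-\mu_t^-(g')]$.
\end{enumerate}
\end{theorem}

The proof is in Appendix \ref{app:all}. Part (a) reduces the testable content of a possibly uncountable family of assumptions to two dynamic programs for each $t$. Part (b) shows that the assumptions for other regimes can nevertheless be informative about $g$. The quantity $r_{k,t}$ is a lower bound on how far $g$ falls short of the best continuation from the current history. The leavers' mean cannot exceed one even under that best continuation, so under $g$ it cannot exceed $1-\E_k(r_{k+1,t})$. This accounts for the only difference between the upper bounds in (\ref{eq:LU}) and (\ref{eq:joint}).

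\section{Estimators}

This section concerns one regime, outcomes in $[0,1]$, a common baseline and a fixed $t\ge1$. Positivity is not assumed.

\subsection{General form}

A \emph{stopping rule} is a time $\sigma\in\{1,\dots,t+1\}$ such that $\{\sigma=k\}$ is determined by $H_k$ for $k\le t$. It must stop no later than the first $k$ with $\pi_k=0$, and it may not stop at a time $k\le t$ with $\pi_k=1$. For $y\in\{0,1\}$ define
\[
\psi_t^\sigma(y)=\E(Y_0)+\E_Q\Big[\sum_{1\le k<\sigma}\E_k(Y_k-Y_{k-1})+I(\sigma\le t)\{y-\E_\sigma'(Y_{\sigma-1})\}\Big].
\]

\begin{lemma}\label{lem:stop}
If $P$ is compatible, then $\E(L_{0,t})=\max_\sigma\psi_t^\sigma(0)$ and $\E(U_{0,t})=\min_\sigma\psi_t^\sigma(1)$.
\end{lemma}
\begin{proof}
Put $V_k^+=U_{k,t}-\E(Y_{k-1}\mid H_k)$ for $1\le k\le t$, and $V_{t+1}^+=0$. Then (\ref{eq:LU}) becomes
\[
V_k^+=\min\{1-\E_k'(Y_{k-1}),\ \E_k(Y_k-Y_{k-1}+V_{k+1}^+)\},
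\]
with the first entry omitted if $\pi_k=1$ and the second omitted if $\pi_k=0$. Bounding $V_k^+$ by the second entry before $\sigma$ and by the first at $\sigma$ gives $\E(U_{0,t})\le\psi_t^\sigma(1)$. Equality holds for the rule that stops as soon as the first entry attains the minimum. The lower bound is symmetric.
\end{proof}

The parameter $\psi_t^\sigma(y)$ is itself a parallel trends g-formula. It corresponds to the regime ``stay until $\sigma$, then leave'', with the outcome recoded as $y$ after leaving, and this regime satisfies positivity by construction. The estimators of \citet{Renson2023} and \citet{Illenberger2024} therefore apply to it under their usual regularity conditions. Every stopping rule gives a valid bound, including a rule learned from an independent sample.

\subsection{Truncated inverse probability weighted estimator}

Small propensities limit what can be learned from a finite sample, just as zero propensities limit identification. One quantity describes both effects. Let $\omega_k=\prod_{j=1}^k\pi_j^{-1}\in[1,\infty]$, with $\omega_0=1$, and let $\Lambda(c)=\E_Q\{\min(\omega_t,c)\}$. The ratio $\Lambda(c)/c$ is continuous, nonincreasing, and equal to one on $(0,1]$. Hence
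\[
n\Lambda(c_n)=c_n^2
\]
has a unique positive solution $c_n$, and $c_n\ge\sqrt n$. Put $\varepsilon_n=c_n/n=\Lambda(c_n)/c_n$.

Suppose that the propensities are known and the sample has size $2n$. For $c\ge1$ define
\begin{align*}
T(c)&=Y_0+\sum_{k=1}^tR_k\,\omega_kI(\omega_k\le c)(Y_k-Y_{k-1}),\\
B(c)&=1+\sum_{k=1}^tR_{k-1}\omega_{k-1}\{\min(\omega_k,c)-\min(\omega_{k-1},c)\}.
\end{align*}
Let $\widehat c$ be the smallest $c\in\{1,2,4,\dots\}$ with $\sum_{i\le n}B_i(c)\le c^2$, and let $\widehat\mu_t=n^{-1}\sum_{i>n}T_i(\widehat c)$.

\begin{theorem}\label{thm:minimax}
(Minimax error under arbitrary overlap) There is an absolute constant $C$ such that, for every $t$, $n$, covariate law $Q$ and propensities $(\pi_k)$,
\[
\frac{\varepsilon_n}{24}\ \le\ \inf_{\widetilde\mu}\sup\E|\widetilde\mu-\mu_t|\ \le\ \sup\E|\widehat\mu_t-\mu_t|\ \le\ C\varepsilon_n .
\]
The infimum is over all estimators. The suprema are over all laws of $(O,X)$ with these $Q$ and $(\pi_k)$ that satisfy Assumptions \ref{a:sutva}--\ref{a:supp} with $\cS=[0,1]^{\tau+1}$.
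\end{theorem}

The proof is in Appendix \ref{app:minimax}. If $\E_Q(\omega_t)<\infty$, then $\varepsilon_n\sim\{\E_Q(\omega_t)/n\}^{1/2}$. If $Q(\omega_t>c)\asymp c^{-\kappa}$ with $0<\kappa<1$, then $\varepsilon_n\asymp n^{-\kappa/(1+\kappa)}$. In all cases $\varepsilon_n\to Q(\omega_t=\infty)$. Truncation of large weights is known to be minimax in off-policy evaluation without confounding \citep{Ma2022,Mehrabi2024}, and our argument uses the same balance of bias and variance. Theorem \ref{thm:minimax} shows that summing $t$ weighted differences costs no factor of $t$, and that choosing the threshold from the data costs no logarithmic factor.

\section{Numerical example}\label{sec:example}

Let $\tau=2$, let treatments and outcomes be binary, and let $g$ be ``always treat''. Everyone is treated at time 0, and half leave at time 1. The mean of $Y_0$ is $0.2$ among the stayers and $0.2+\beta$ among the leavers, where $0.1\le\beta\le0.8$. Everyone has $Y_1=Y_0$. The leavers remain untreated, have a constant $W_2$, and have $Y_2=Y_0$.

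Among the stayers, $W_2$ is a fair coin independent of the past. If $W_2=0$, then $A_2$ is another independent fair coin, and $Y_2$ has mean $0.8$ under treatment and $0.9$ otherwise. If $W_2=1$, everyone leaves and $Y_2=0$, so positivity fails.

Here $\beta_1=\beta$ and $\beta_2=0$. We obtain $\E_1(L_{2,2})=0.4$, $\E_1(U_{2,2})=0.9$, $\E_1(\alpha_{2,2})=0.45$ and $\E_1(r_{2,2})=0.05$. Table \ref{tab} lists the resulting sets. For comparison, it also shows the interval obtained by letting the missing mean in $\psi_2$ range over $[0,1]$ and intersecting with the assumption-free bounds $[0.1,0.975]$. At $\beta=0.55$, parallel trends for the other regimes reduces an interval to a point.

\begin{table}[h]
\centering
\caption{Exact bounds on $\mu_2$}\label{tab}
\begin{tabular}{cccc}
\hline
$\beta$&Extreme imputation&Theorem \ref{thm:box}&Theorem \ref{thm:all}\\
\hline
0.50&$[0.650,0.975]$&$[0.650,0.750]$&$[0.650,0.700]$\\
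0.55&$[0.675,0.975]$&$[0.675,0.725]$&$\{0.675\}$\\
0.60&$[0.700,0.975]$&$\{0.700\}$&refuted\\
0.70&$[0.750,0.975]$&refuted&refuted\\
\hline
\end{tabular}
\end{table}

\section{Extensions}
\subsection{Departures from parallel trends}

The proof of Theorem \ref{thm:general} uses only that $N_k$ is convex and Borel. The theorem therefore remains true if Assumption \ref{a:pt} is replaced by $\E_k'(X^+)-\E_k(X^+)\in N_k(H_k)$, for any convex sets $N_k(h)$ with a Borel graph. If $z$ denotes this difference, the sensitivity function of \citet[Section 7.1]{Renson2023} equals $(1-\pi_k)(z_t-z_{t-1})$. Thus (\ref{eq:K}) gives the sharp set under any interval restrictions on that function. Taking $N_0=\R^{\tau+2}$ drops parallel trends for the units that do not follow the regime at baseline.

\subsection{Event outcomes}

In the motivating example, $Y_t$ indicates death during week $t$. The appropriate support is then $\cS=\{x\in\{0,1\}^{\tau+1}:\sum_tx_t\le1\}$, which links the periods. Suppose $\overline Y_\tau\in\cS$. Keep $L_{k,t}$ from (\ref{eq:LU}), and let $s_k=1-\E_k'(\sum_{j<k}Y_j)$ be the surviving fraction of the leavers at $k$.

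Set $C_{t+1,t}=0$. For $1\le k\le t$, let $C_{k,t}=s_k$ if $\pi_k=0$, and let $C_{k,t}=\E_k(C_{k+1,t})$ if $\pi_k=1$. Otherwise write $\ell_j=L_{k,j}-d_k$ and let
\[
C_{k,t}=\min\Big(s_k-\sum_{j=k}^\tau(\ell_j+\beta_k),\ \ \min_{t\le t'\le\tau}\Big[\E_k(C_{k+1,t'})-\sum_{j=k}^{t'}\{\ell_j-\E_k(L_{k+1,j})\}\Big]\Big).
\]

\begin{theorem}\label{thm:event}
(Sharp set for event outcomes) $P$ is compatible if and only if $C_{k,k}\ge0$ a.e.\ for $1\le k\le\tau$. In that case, omitting the last coordinate,
\[
G_0=\Big\{x:\ x_t\ge l_t\ \text{ and }\ \sum_{j=0}^t(x_j-l_j)\le\E_0(C_{1,t})\ \text{ for }0\le t\le\tau\Big\}.
\]
With a common baseline, $\cM$ is the same polytope with $\E(L_{1,t})$ and $\E(C_{1,t})$ in place of $l_t$ and $\E_0(C_{1,t})$.
\end{theorem}

The proof is in Appendix \ref{app:event}. With a common baseline, the sharp interval for the cumulative risk $\sum_{j\le t}\mu_j$ starts at $\sum_{j\le t}\E(L_{1,j})$ and has length $\E(C_{1,t})$. Without one, the last step of (\ref{eq:K}) is a linear program in $(x,\beta_0)$ within each baseline stratum.

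\section{Discussion}

Positivity and the staggered discontinuation design are exactly what is needed for point identification when the outcome is unrestricted. For bounded outcomes, parallel trends remains informative without them, and scalar backward recursions give the sharp bounds. The same recursions give all testable implications. These use no periods before baseline, and so they complement checks of pre-intervention trends.

Some questions are not settled here. If the covariates include lagged outcomes, Theorems \ref{thm:general}, \ref{thm:box} and \ref{thm:event} apply unchanged, because they involve no counterfactual covariates. The inequalities and bounds of Theorem \ref{thm:all} then remain valid, but we have not shown that they are sharp. For contrasts outside part (c) of that theorem, the difference of the bounds is valid but need not be sharp. Theorem \ref{thm:minimax} assumes known propensities, and uniformly valid inference on the sharp endpoints with estimated propensities requires further work.

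\begin{appendices}

\section{Proof of Theorem \ref{thm:general} and Corollary \ref{cor:free}}\label{app:general}

We use three standard facts.
\begin{enumerate}
\item[(F1)] If $\Gamma$ is an analytic subset of a standard Borel space, then the set of probability laws $\lambda$ with $\lambda(\Gamma)=1$ is analytic \citep[Proposition 7.43]{BS1978}.
\item[(F2)] An analytic subset of a product of standard Borel spaces has a universally measurable selection over its projection \citep[Proposition 7.49]{BS1978}. The selection agrees with a Borel map almost everywhere for any given finite measure.
\item[(F3)] An integrable law concentrated on a convex subset of $\R^p$ has its mean in that subset \citep{RW1958}.
\end{enumerate}

\begin{lemma}\label{lem:select}
Let $F$ be a Borel kernel between standard Borel spaces $\mathcal H$ and $\mathcal V$, and let $\Gamma\subseteq\mathcal H\times\mathcal V\times\R^p$ be analytic. Let $J(h)$ be the set of means $\E(Z)$ over laws of $(V,Z)$ with $V\sim F(\cdot\mid h)$, $Z$ integrable, and $(h,V,Z)\in\Gamma$ almost surely. Then $J$ has convex values and an analytic graph.

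If $x$ is Borel and $x(h)\in J(h)$ a.e.\ for a finite measure $\nu$, then laws with mean $x(h)$ can be chosen, $\nu$-a.e., as a Borel kernel. If the sections $\Gamma(h,v)$ are convex, $Z$ can be taken to be a Borel function of $(h,V)$.
\end{lemma}
\begin{proof}
Mixing laws proves convexity. The marginal and integrability conditions on a pair $(h,\lambda)$ are Borel, and the condition $(\delta_h\otimes\lambda)(\Gamma)=1$ is analytic by (F1). The graph of $J$ is the image of this analytic set under a Borel map, so it is analytic. Adding the Borel condition that the mean equal $x(h)$ and applying (F2) gives the kernel. For the last claim, replace $Z$ by its conditional mean given $(h,V)$ and apply (F3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Lemma \ref{lem:select} with $V=O$ shows that $D_k$ and $G_\tau$ have convex values and analytic graphs. Formula (\ref{eq:K}) preserves both properties. So does the step from $K_{k+1}$ to $G_k$, by the lemma with $V=H_{k+1}$. Hence all the sets have both properties.

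First take a model, and let $f_k=\E(X^+\mid H_k)$, $x_k=\E_k(X^+)$ and $y_k=\E_k'(X^+)$. The conditional laws of $(O,X)$ show that $y_k\in D_k$ where $\pi_k<1$, and that $x_\tau\in G_\tau$ where $\pi_\tau>0$. If $f_{k+1}\in K_{k+1}$ a.e., then $x_k=\E_k(f_{k+1})\in G_k$ a.e.\ on $\{\pi_k>0\}$. Assumption \ref{a:pt} says that $y_k-x_k\in N_k$, so $f_k\in K_k$. By backward induction this holds for all $k$, and therefore $\E(X^+)\in\E(K_0)$.

Conversely, let $z=\E(f_0)$, where $f_0$ is Borel and integrable and $f_0\in K_0$ almost surely. Suppose that a Borel $f_k\in K_k$ has been chosen. By (F2) there are Borel functions $x_k\in G_k$ on $\{\pi_k>0\}$ and $y_k\in D_k$ on $\{\pi_k<1\}$ that represent $f_k$ as in (\ref{eq:K}). Lemma \ref{lem:select} gives a kernel for $(O,X)$ among the leavers at $k$ under which $X^+$ has mean $y_k$. If $k<\tau$, it also gives a Borel $f_{k+1}\in K_{k+1}$ with $\E_k(f_{k+1})=x_k$. If $k=\tau$, it gives a kernel among the stayers with mean $x_\tau$.

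The leavers at $0,\dots,\tau$ and the stayers at $\tau$ partition the population. The kernels therefore define a law of $(O,X)$ with $O\sim P$ and $X\in\cS$ that satisfies Assumption \ref{a:sutva}. In all the sets above, the last coordinate is nonnegative and bounds the others in absolute value. Tonelli's theorem, applied to this coordinate, shows that $\E\|X\|_1$ equals the last coordinate of $z$ and is finite. Backward induction now shows that $x_k$, $y_k$ and $f_k$ are the corresponding conditional means of $X^+$. Hence Assumption \ref{a:pt} holds and $\E(X^+)=z$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:free}]
The first claim follows by iterating (\ref{eq:bellman}). For the second, take any model and any $\lambda\in\R$. Adding $\lambda$ to every coordinate of $X$ on $\{R_0=0\}$ changes no increment and shifts $\mu_t$ by $\lambda\Pr(R_0=0)$. This settles the case without a common baseline.

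With a common baseline, let $z_{t+1}=0$, let $z_k=1$ where $\pi_k=0$, and let $z_k=\E_k(z_{k+1})$ elsewhere. Add $\lambda z_k(H_k)$ to $X_t$ for each leaver at $k\le t$. By backward induction, the mean amount added given $H_k$ is $\lambda z_k$ for stayers and leavers alike. Thus (\ref{eq:gap}) is preserved, and $\mu_t$ shifts by $\lambda\E(z_1)$. Finally, $\nu_{k+1}(z_{k+1}>0)>0$ implies $\nu_k(z_k>0)>0$. Hence $\E(z_1)>0$ whenever $\nu_k(\pi_k=0)>0$ for some $1\le k\le t$.
\end{proof}

\section{Proof of Theorem \ref{thm:box}}\label{app:box}

\begin{proof}
The norm is linear on $\cS$, so we omit the last coordinate of $X^+$. For $k\ge1$ we prove the following claim by backward induction. If the inequalities in (a) hold at all times after $k$, then
\[
K_k=\prod_{s<k}\{\E(Y_s\mid H_k)\}\times\prod_{t\ge k}[L_{k,t},U_{k,t}]\quad\text{a.e.},
\]
where an interval with reversed endpoints is empty.

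The expectation of a nonempty random box is the box of expected endpoints. Indeed, each point of the latter is attained by a selection $L+\theta(U-L)$, with a constant $\theta\in[0,1]$ in each coordinate. Hence $G_k$ has coordinates $\E_k(Y_s)$ for $s<k$ and factors $[\E_k(L_{k+1,t}),\E_k(U_{k+1,t})]\subseteq[0,1]$ for $t\ge k$. For $k=\tau$ this holds by definition. The set $D_k$ has coordinates $\E_k'(Y_s)$ for $s<k$ and factors $[0,1]$ for $t\ge k$, attained by Bernoulli outcomes. This proves the claim where $\pi_k\in\{0,1\}$.

Elsewhere, $y-x\in N_k$ means that $y_t=x_t+\beta_k$ for $t\ge k$. Thus $x_t$ is further restricted to $[-\beta_k,1-\beta_k]$, and $\pi_kx_t+(1-\pi_k)y_t=x_t+d_k$. This is (\ref{eq:LU}), and the claim follows.

If an inequality in (a) fails, take the largest $k$ at which one does. Then $K_k$ is empty on a set of positive measure. No model exists, because $\E(X\mid H_k)\in K_k$ a.e.\ in every model (Appendix \ref{app:general}). If none fails, then $G_0=\prod_t[l_t,u_t]\subseteq D_0=[0,1]^{\tau+1}$. Taking $x=y=(l_0,\dots,l_\tau)$ where $\pi_0>0$, and $y=0$ elsewhere, shows that $\E(K_0)$ is nonempty. This proves (a). With a common baseline $K_0=G_0$, which gives the product statement.

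It remains to treat the strata with $0<\pi_0<1$. There $K_0$ consists of the vectors $x+(1-\pi_0)\beta\mathbf 1$ with $x\in G_0$ and $x+\beta\mathbf 1\in[0,1]^{\tau+1}$. These conditions imply $x_t\le u_t$ and $\beta\le1-\max_sl_s$. Therefore
\[
x_t+\beta\le\min\big(1,\,u_t+1-\max_sl_s\big)=u_t+\beta^*,\qquad\text{where }\beta^*=1-\max\big(u_t,\max_sl_s\big)\ge0 .
\]
Consequently $\pi_0x_t+(1-\pi_0)(x_t+\beta)\le U_{0,t}$. Equality is attained by the Borel choice $\beta=\beta^*$, $x_t=u_t$, and $x_s=l_s$ for $s\ne t$. The lower endpoint follows on replacing $Y$ by $1-Y$, and the intermediate values follow by convexity.
\end{proof}

\section{Proof of Theorem \ref{thm:all}}\label{app:all}

In this appendix, ``a.e.'' refers to the law of $H_k$ under $P$. We first reduce joint models to a choice of numbers at the unsupported treatments.

Fix Borel baseline gaps $\beta_0^a(w_0)\in[-1,1]$ that vanish where $\pi_0^a\in\{0,1\}$, and put $d_0^a=(1-\pi_0^a)\beta_0^a$. Fix a horizon $t$, which we suppress. A \emph{filling} is a Borel assignment of numbers $\xi_k^a(h)\in[0,1]$ to the pairs $(h,a)$ with $\pi_k^a(h)=0$, for $0\le k\le t$. Define $M_{t+1}=Y_t$ and
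\[
M_k^a=\begin{cases}\xi_k^a&\text{if }\pi_k^a=0,\\ d_k^a+\E_k^a(M_{k+1})&\text{if }\pi_k^a>0,\end{cases}
\qquad M_k=\max_aM_k^a .
\]
Define $m_k^a,m_k$ in the same way with a minimum. For a regime $g$, define $v_k^a,v_k$ in the same way with $a=g_k(\overline w_k)$ in place of the maximum. Then $m_k\le v_k\le M_k$. For $k\ge1$ we also have $m_k\le\gamma_k\le\alpha_k\le M_k$.

The filling is \emph{admissible} if, for $0\le k\le t$ and a.e.\ where $\pi_k^a>0$,
\begin{equation}\label{eq:adm}
\E_k^a(m_{k+1})+\beta_k^a\ge0,\qquad \E_k^a(M_{k+1})+\beta_k^a\le1 .
\end{equation}
Since $x+d_k^a$ is a convex combination of $x$ and $x+\beta_k^a$, admissibility implies $0\le m_k\le M_k\le1$ by backward induction. In the same way, (\ref{eq:test}) implies $0\le\gamma_k\le\alpha_k\le1$.

\begin{lemma}\label{lem:fill}
(i) Take a joint model, with its baseline gaps, and any $g$ and $t$. There is an admissible filling with $\E\{Y_t(g)\}=\E(v_0)$.

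(ii) Take baseline gaps and an admissible filling for each $t$. There is a joint model in which $\E\{Y_t(g)\}=\E(v_0)$ for every $g$ and $t$.
\end{lemma}

\begin{proof}
(i) Let $\xi_k^a(h)$ be the mean, given $H_k=h$, of the time-$t$ outcome under the treatments in $h$, followed by $a$ and then by $g$. For any regime $f$, let $\widetilde f$ follow $f$ up to and including its first unsupported choice, and follow $g$ afterwards. Almost every observed history contains only supported choices, so it is consistent with $f$ exactly when it is consistent with $\widetilde f$.

At such a history, $\E\{Y_t(\widetilde f)\mid H_k\}$ equals the function $v_k$ of $f$. This holds by the definition of $\xi$ where $f_k$ is unsupported. Elsewhere it follows by backward induction from (\ref{eq:gap}) for $\widetilde f$. At a supported choice $a$, the number $\E_k^a(v_{k+1})+\beta_k^a$ is the leavers' mean, or the stayers' mean if $\pi_k^a=1$. It therefore lies in $[0,1]$.

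Now let $f$ assign a fixed sequence $\overline a_k$ and afterwards the first maximizer of $M_j^a$. For this regime $v_{k+1}=M_{k+1}$ at consistent histories. There are finitely many sequences $\overline a_k$, so the second inequality in (\ref{eq:adm}) holds a.e. Minimizers give the first. Taking $f=g$, for which $\widetilde f=g$, gives $\E\{Y_t(g)\}=\E(v_0)$.

(ii) Draw $O\sim P$. The unobserved potential variables split into blocks, one for each $k$ and each $a\ne A_k$. The block consists of the variables indexed by treatment sequences that begin with $(\overline A_{k-1},a)$. We generate the blocks independently given $O$, each from a law that depends only on $(H_k,a)$.

Within a block, draw the potential covariates forwards along the finite tree of treatment sequences. After a potential history $h'$ at time $j$ and a treatment $a'$, use the observed law of $W_{j+1}$ given $H_j=h'$ and $A_j=a'$. From the first unsupported choice on, use arbitrary fixed covariate values. Up to that choice, the law of the potential history is absolutely continuous with respect to that of $H_j$, so statements that hold a.e.\ apply to it. The same covariates are used for all horizons.

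For each $t\ge k$, attach to the pairs $(h',a')$ in the block a shift $z$ satisfying
\begin{equation}\label{eq:shift}
-m_j^{a'}(h')\le z\le1-M_j^{a'}(h').
\end{equation}
The first pair $(H_k,a)$ receives $z=\pi_k^a\beta_k^a=\beta_k^a-d_k^a$. This satisfies (\ref{eq:shift}) by (\ref{eq:adm}) if $a$ is supported, and because $\xi_k^a\in[0,1]$ if it is not. Then proceed as follows.
\begin{itemize}
\item If $a'$ is unsupported or $j=t$, then $m_j^{a'}=M_j^{a'}$. Draw all time-$t$ outcomes at or after this pair as Bernoulli variables with mean $M_j^{a'}+z$.
\item Otherwise, (\ref{eq:shift}) says that $z+d_j^{a'}$ lies between $-\E_j^{a'}(m_{j+1})$ and $1-\E_j^{a'}(M_{j+1})$. Choose $\theta\in[0,1]$ so that
\[
z'=-m_{j+1}+\theta(1-M_{j+1}+m_{j+1})\qquad\text{satisfies}\qquad\E_j^{a'}(z')=z+d_j^{a'}.
\]
Give the shift $z'$ to every treatment at the next history. Since $1-M_{j+1}+m_{j+1}\ge0$, we have $-m_{j+1}\le z'\le1-M_{j+1}$, so (\ref{eq:shift}) is preserved.
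\end{itemize}
Each $\theta$ is a ratio of Borel functions, with $0/0=0$, so the construction is measurable. It does not depend on a regime.

For every regime $g$ we have $\E_j^{a'}(v_{j+1}+z')=v_j^{a'}+z$. By backward induction, continuing with $g$ from a pair in the block gives mean time-$t$ outcome $v_j^{a'}+z$. At the first pair, this mean is $\xi_k^a$ if $a$ is unsupported and $\E_k^a(v_{k+1})+\beta_k^a$ if $a$ is supported. When $a=g_k$ at a history consistent with $g$, it is the leavers' mean of $Y_t(g)$.

A second backward induction, along observed histories, shows that the stayers' mean is $\E_k^a(v_{k+1})$ and that $\E\{Y_t(g)\mid H_k\}=v_k$. Thus (\ref{eq:gap}) holds for every $g$, and $\E\{Y_t(g)\}=\E(v_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
\emph{Part (a).} Clearly (i) implies (ii). Assume (ii), and consider the regime that assigns a fixed $\overline a_k$ and afterwards the first supported maximizer in the definition of $\alpha_j$. Take a model for this regime and a consistent history at which $a=a_k$ is supported. By (\ref{eq:gap}) and backward induction, the stayers' mean of $X_t$ is $\E_k^a(\alpha_{k+1})$. Adding $\beta_k^a$ gives the leavers' mean, or leaves it unchanged if $\pi_k^a=1$. The result is therefore at most one. Minimizers give the other inequality, so (iii) holds.

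Assume (iii). Take zero baseline gaps and the \emph{neutral filling}, defined by $\xi_k^a=\alpha_k$ for $k\ge1$ and $\xi_0^a=0$. Then $M_k=\alpha_k$ and $m_k=\gamma_k$ for $k\ge1$. The filling is therefore admissible, and Lemma \ref{lem:fill}(ii) gives (i).

\emph{Part (b), validity.} For any admissible filling we claim that
\[
v_k\le\tU_k\qquad\text{and}\qquad M_k-v_k\ge r_k
\]
at histories consistent with $g$, for $1\le k\le t+1$. This is immediate for $k=t+1$ and where $\pi_k=0$. Elsewhere, the claim at $k+1$ and (\ref{eq:adm}) give
\[
\E_k(v_{k+1})\le\E_k(M_{k+1})-\E_k(r_{k+1})\le1-\beta_k-\E_k(r_{k+1}).
\]
Together with $v_{k+1}\le\tU_{k+1}$, this yields $v_k\le\tU_k$. Also $M_k-v_k\ge\E_k(M_{k+1}-v_{k+1})\ge\E_k(r_{k+1})$ and $M_k-v_k\ge\alpha_k-\tU_k$. This proves the claim.

At baseline, where $\pi_0>0$, let $x=\E_0(v_1)$. Then $x\le\E_0(\tU_1)$ and $x+\beta_0\le1-\E_0(r_1)$. Lemma \ref{lem:fill}(i) applies at every horizon $s$ with the same baseline gap, so $\beta_0\le1-\max_s\E_0(\alpha_{1,s})$. These inequalities give $x+\beta_0\le\E_0(\tU_1)+b_t$, and hence $v_0=\pi_0x+(1-\pi_0)(x+\beta_0)\le\tU_0$. Where $\pi_0=0$ we have $v_0\le1=\tU_0$. Thus $\E\{Y_t(g)\}\le\mu_t^+(g)$ in every joint model.

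\emph{Part (b), attainment.} For $k\ge1$ put $Z_k=\tU_k+r_k$. Then $Z_{t+1}=Y_t$, and $Z_k=1$ where $\pi_k=0$. Elsewhere (\ref{eq:joint}) gives
\[
Z_k=\max\big[\alpha_k,\ d_k+\min\{\E_k(Z_{k+1}),1-\beta_k\}\big].
\]
Thus $\alpha_k\le Z_k\le1$. Working forwards along histories consistent with $g$, define numbers $q_k\in[\alpha_k,Z_k]$, starting from $q_1=Z_1$. Where $\pi_k=0$, fill the treatment prescribed by $g$ with $q_k$. Elsewhere choose $q_{k+1}=\alpha_{k+1}+\theta(Z_{k+1}-\alpha_{k+1})$, with $\theta=\theta(H_k)\in[0,1]$, so that
\begin{equation}\label{eq:budget}
\E_k(q_{k+1})=\min\{q_k-d_k,\ \E_k(Z_{k+1}),\ 1-\beta_k\}.
\end{equation}
This is possible because all three entries are at least $\E_k(\alpha_{k+1})$, the last by (\ref{eq:test}). Where $\pi_0=0$, fill the treatment prescribed by $g$ with one. Use the neutral filling at all other pairs and at all other horizons.

For $k\ge1$, every filled value is at least $\gamma_k$, so $m_k=\gamma_k$. At histories inconsistent with $g$ we have $M_k=\alpha_k$. At consistent histories, backward induction gives
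\[
M_k\le q_k\qquad\text{and}\qquad v_k\ge q_k-r_k .
\]
Both are equalities for $k=t+1$ and where $\pi_k=0$. Elsewhere, (\ref{eq:budget}) gives $M_k\le\max\{\alpha_k,d_k+\E_k(q_{k+1})\}\le q_k$ and
\[
v_k\ge d_k+\E_k(q_{k+1}-r_{k+1})=\min\{q_k-\E_k(r_{k+1}),\ \tU_k\}\ge q_k-r_k ,
\]
where the last step uses $r_k\ge\E_k(r_{k+1})$ and $q_k\le Z_k$. In particular $v_1\ge\tU_1$ and $M_1\le Z_1$. Condition (\ref{eq:adm}) holds for $k\ge1$, by (\ref{eq:test}) and because $\E_k(q_{k+1})\le1-\beta_k$.

Where $0<\pi_0<1$, give the treatment prescribed by $g$ the baseline gap $b_t\ge0$, and set all other baseline gaps to zero. By the definition of $b_t$, condition (\ref{eq:adm}) holds at $k=0$ for every horizon. We have $v_0\ge\tU_0$, so Lemma \ref{lem:fill}(ii) gives a joint model that attains $\mu_t^+(g)$.

Replacing $Y$ by $1-Y$ treats the lower endpoint. For fixed $P$, Assumption \ref{a:pt} is linear in the joint law. Mixtures of joint models are therefore joint models, and they attain all intermediate values.

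\emph{Part (c).} Validity follows from (b). For attainment, the baseline gaps are zero. Use the upper construction for $g$ at the unsupported pairs that $g$ reaches, and the lower construction for $g'$ at those that $g'$ reaches. These sets of pairs are disjoint by hypothesis. Use the neutral filling elsewhere.

The first set of values is at least $\alpha_k$, and the second is at most $\gamma_k$. A filled value that is at most $\alpha_k$ does not affect $M_k$, because some supported treatment has $M_k^a\ge\alpha_k$. Likewise, a value that is at least $\gamma_k$ does not affect $m_k$. So $M_k$ is as in the upper construction and $m_k$ is as in the lower one, and the combined filling is admissible. It gives $g$ the value $\mu_t^+(g)$ and $g'$ the value $\mu_t^-(g')$. Interchanging the regimes and taking mixtures completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:minimax}}\label{app:minimax}

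\begin{proof}
Induction on $k$ gives $\omega_{k-1}\,d\nu_k=I(\omega_{k-1}<\infty)\,dQ$ as measures on $H_k$. Hence, for $f\ge0$,
\begin{equation}\label{eq:com}
\E(R_k\omega_kf)=\E_Q\{I(\omega_k<\infty)\E_k(f)\}.
\end{equation}

\emph{A fixed threshold.} Let $c\ge1$, and let $\sigma$ be the first $k\le t$ with $\omega_k>c$, or $t+1$ if there is none. Iterating (\ref{eq:bellman}) up to $\sigma$ and using (\ref{eq:com}) gives $\mu_t-\E\{T(c)\}=\E_Q(V_\sigma)$. Since $|V_k|\le1$ and $V_{t+1}=0$, the absolute bias is at most $Q(\omega_t>c)\le\Lambda(c)/c$.

Let $J$ be the last $k\in\{0,\dots,t\}$ with $R_k=1$ and $\omega_k\le c$. Summation by parts gives
\[
T(c)=\omega_JY_J-\sum_{k=1}^J(\omega_k-\omega_{k-1})Y_{k-1},
\]
so $|T(c)|\le\omega_J$. By (\ref{eq:com}),
\begin{align*}
\E(\omega_J^2)&=1+\sum_{k=1}^t\E\{R_kI(\omega_k\le c)(\omega_k^2-\omega_{k-1}^2)\}\\
&\le1+2\sum_{k=1}^t\E_Q\{I(\omega_k\le c)(\omega_k-\omega_{k-1})\}\le2\Lambda(c).
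\end{align*}
The mean absolute error at threshold $c$ is thus at most $e(c)=\Lambda(c)/c+\{2\Lambda(c)/n\}^{1/2}$. Because $\Lambda(c)$ is nondecreasing and $\Lambda(c)/c$ is nonincreasing, for $\lambda\ge1$ we have
\[
e(c_n/\lambda)\le(\lambda+\sqrt2)\,\varepsilon_n,\qquad e(\lambda c_n)\le(1+\sqrt{2\lambda})\,\varepsilon_n .
\]

\emph{The selected threshold.} The change of measure and telescoping give $\E\{B(c)\}=\Lambda(c)$. Only terms with $\omega_{k-1}<c$ contribute to $B(c)$, so $0\le B(c)\le1+c(c-1)\le c^2$. Each $B_i(c)$ grows at most linearly in $c$, so $\widehat c$ is finite almost surely. Let $S(c)=\sum_{i\le n}B_i(c)/c^2$, a sum of independent variables in $[0,1]$.

If $c=c_n/\lambda$ is a grid point with $\lambda\ge1$, then $\E\{S(c)\}\ge\lambda$. Using $e^{-x}\le1-x/2$ on $[0,1]$,
\[
\Pr(\widehat c=c)\le\Pr\{S(c)\le1\}\le\E\{e^{1-S(c)}\}\le e^{1-\lambda/2}.
\]
If $c=\lambda c_n$ is a grid point with $\lambda>1$, then $c\ge2$, and Markov's inequality gives
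\[
\Pr(\widehat c=c)\le\Pr\{S(c/2)>1\}\le4n\Lambda(c)/c^2\le4/\lambda .
\]
The two halves of the sample are independent, so
\[
\E|\widehat\mu_t-\mu_t|\le\varepsilon_n\Big\{\sum_\lambda(\lambda+\sqrt2)e^{1-\lambda/2}+\sum_\lambda\frac{4(1+\sqrt{2\lambda})}{\lambda}\Big\}.
\]
Each sum has at most one $\lambda$ in each interval $[2^j,2^{j+1})$, $j\ge0$. Both are therefore bounded by absolute constants.

\emph{The lower bound.} Let $\phi=\min(1,\omega_t/c_n)$, a function of $H_t$ with $\E_Q(\phi)=\varepsilon_n$. Generate covariates and treatments according to $Q$ and $(\pi_k)$. Given these, let $X_t$ be Bernoulli with mean $1/2\pm\phi/12$ if $R_t=1$, and with mean $1/2\pm\E_Q(\phi\mid H_k)/12$ for a leaver at $k\le t$. Put $Y_t=R_tX_t$, and set all other outcomes to zero. For either sign, all gaps vanish, (\ref{eq:gap}) holds, and $\mu_t=1/2\pm\varepsilon_n/12$.

The Kullback--Leibler divergence between Bernoulli laws with means $p$ and $q$ is at most $(p-q)^2/\{q(1-q)\}$. For one observation, the divergence between the two observed laws is therefore at most
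\[
\frac4{35}\E(R_t\phi^2)=\frac4{35}\E_Q(\phi^2/\omega_t)\le\frac4{35}\,\frac{\E_Q(\phi)}{c_n}=\frac4{35n}.
\]
By Pinsker's inequality, the laws of the two samples are within total variation distance $(4/35)^{1/2}<1/2$. The two means differ by $\varepsilon_n/6$, so the two mean absolute errors of any estimator sum to at least $\varepsilon_n/12$. One of them is at least $\varepsilon_n/24$.
\end{proof}

\section{Proof of Theorem \ref{thm:event}}\label{app:event}

\begin{proof}
As in Appendix \ref{app:box}, the coordinates before $k$ are fixed at observed means and the norm can be omitted. For $0\le c_k\le\dots\le c_\tau$, let
\[
\Pi(l,c)=\Big\{(x_k,\dots,x_\tau):\ x_t\ge l_t\ \text{ and }\ \sum_{j=k}^t(x_j-l_j)\le c_t\ \text{ for all }t\Big\}.
\]
Put $c_{k-1}=0$. Then $x\in\Pi(l,c)$ exactly when $x=l+\sum_j(c_j-c_{j-1})z^j$, where each vector $z^j$ is nonnegative, has sum at most one, and vanishes before coordinate $j$. One direction is immediate. For the other, allocate the amounts $c_j-c_{j-1}$ to the excesses $x_t-l_t$ in order of time. The inequalities ensure that the excess at $t$ is met from amounts with $j\le t$.

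It follows that the expectation of a bounded random set $\Pi(l,c)$ is $\Pi(\E l,\E c)$. Taking expectations of the defining inequalities gives one inclusion, and holding the vectors $z^j$ fixed gives the other.

We now show by backward induction that, if $C_{j,j}\ge0$ for all $j>k$, then $K_k=\Pi(L_{k,\cdot},C_{k,\cdot})$ where $C_{k,k}\ge0$, and $K_k$ is empty elsewhere. By the preceding paragraph and the induction hypothesis, $G_k=\Pi(\E_kL_{k+1,\cdot},\E_kC_{k+1,\cdot})$. Here the conventions $L_{k+1,k}=Y_k$ and $C_{k+1,k}=0$ fix coordinate $k$, and they also cover the case $k=\tau$. A leaver with no earlier event can have one in any single period from $k$ on, or not at all. Thus $D_k=\{y\ge0:\sum_{j\ge k}y_j\le s_k\}$. This settles the cases $\pi_k\in\{0,1\}$.

Otherwise we need $x\in G_k$ and $x+\beta_k\mathbf 1\in D_k$. These conditions say that $x_j\ge\ell_j$ for all $j$, and that
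\[
\sum_{j=k}^\tau(x_j-\ell_j)\le s_k-\sum_{j=k}^\tau(\ell_j+\beta_k),\qquad
\sum_{j=k}^{t'}(x_j-\ell_j)\le\E_k(C_{k+1,t'})-\sum_{j=k}^{t'}\{\ell_j-\E_k(L_{k+1,j})\}
\]
for all $t'\ge k$. The excesses $x_j-\ell_j$ are nonnegative, so a bound on one partial sum also bounds all earlier ones. The conditions therefore describe $\Pi(\ell,C_{k,\cdot})$ if $C_{k,k}\ge0$, and the empty set otherwise. Adding $d_k\mathbf 1$ gives $K_k$ and completes the induction.

If some $C_{k,k}$ is negative on a set of positive measure, the largest such $k$ shows that no model exists. Otherwise $G_0$ has the stated form, and $(l_0,\dots,l_\tau)\in G_0\subseteq D_0$. Hence $P$ is compatible, as in Appendix \ref{app:box}. With a common baseline $K_0=G_0$, and one more expectation gives $\cM$.
\end{proof}

\end{appendices}

\end{document}
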